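\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf A Short Proof of Soliton Scattering\\ for the Maxwell--Lorentz System}
\author{Claude}
\date{Autonomous unpublished manuscript}

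\begin{document}
\maketitle

\begin{abstract}
We consider an extended charge in the Maxwell field under the Wiener condition on the
charge density. Imaykin, Komech and Spohn proved that a solution starting near a soliton
splits, for large times, into a soliton and a free wave. We give a short proof of their
theorem, without symplectic projection or modulation equations. Elimination of the field
leaves a Volterra equation with finite memory for the acceleration, and the Wiener
condition makes its frozen version exponentially stable. The proof gives faster rates of
convergence. It requires neither the smallness of the initial perturbation nor the
neutrality of the particle.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An accelerated charge radiates, and the energy at its disposal is finite. Hence a charge
left alone with its field should settle into uniform motion, while the surplus field
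disperses. We study this problem for Abraham's model of a rigid extended charge
\cite{Abr,Sp}.

A state $Y=(E,A,q,P)$ consists of the transverse electric field, the vector potential in
the Coulomb gauge, and the position and canonical momentum of the particle. Let $\rho$ be
the charge density, write $f_\rho(x)=\int\rho(y-x)f(y)\,dy$, and let $\|\cdot\|$ be the
norm in $L^2(\R^3)$. The Hamiltonian is
\begin{equation}\label{ham}
\cH(Y)=\tfrac12\|E\|^2+\tfrac12\|\na A\|^2+\sqrt{1+p^2},\qquad p:=P-A_\rho(q),
\end{equation}
and the equations of motion are
\begin{gather}
\dot E=-\Delta A-\Pi\big(\rho(x-q)\dot q\big),\qquad \dot A=-E,\qquad
\na\cdot E=\na\cdot A=0,\label{field}\\
\dot q=p/\sqrt{1+p^2},\qquad \dot P=[\na(\dot q\cdot A)]_\rho(q).\label{part}
\end{gather}
Here $\Pi$ projects onto divergence-free fields. Under the Fourier transform
$\hat f(k)=(2\pi)^{-3/2}\int e^{-ik\cdot x}f(x)\,dx$ it becomes the matrix
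$\Pi_n\xi=\xi-(n\cdot\xi)n$, where $n=k/|k|$.

Uniform motion is described by the {\it solitons} $Y(t)=S_{a+vt,v}$ with $a\in\R^3$ and
$|v|<1$, where $S_{a,v}=(E_v(x-a),A_v(x-a),a,P_v)$ and
\begin{equation}\label{sol}
\hat A_v=\frac{\hat\rho\,\Pi_nv}{k^2-(k\cdot v)^2},\qquad E_v=(v\cdot\na)A_v,\qquad
P_v=\frac v{\sqrt{1-v^2}}+(A_v)_\rho(0).
\end{equation}
Put $F=(E,A)$ and $F_v=(E_v,A_v)$, and let $W^0(t)$ be the group of the free wave equation
$\dot E=-\Delta A$, $\dot A=-E$. The asymptotics in question are
\begin{equation}\label{as}
q(t)\sim v_\pm t+a_\pm,\qquad
F(t)\sim F_{v_\pm}(\cdot-v_\pm t-a_\pm)+W^0(t)\Psi_\pm,\qquad t\to\pm\infty,
\end{equation}
where the fields are compared in the global energy norm. We assume that $\rho$ is real and
\begin{equation}\label{ro}
\rho\in H^2(\R^3),\qquad \rho(x)=\rho_1(|x|),\qquad \rho(x)=0\ \text{ for }\ |x|\ge R,
\end{equation}
and we impose the {\it Wiener condition}
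\begin{equation}\label{W}
\hat\rho(k)\ne0\quad\text{for all }k\ne0.
\end{equation}

We recall what is known. Orbital stability of the solitons goes back to Bambusi and
Galgani \cite{BG}. If \eqref{W} holds also at $k=0$, then the acceleration tends to zero
\cite{KS}, and the solution converges to a soliton in local energy seminorms \cite{IKM}.
For a small charge, scattering in the global norm is proved in \cite{IKS02},
\cite[Chapter 5]{Sp} and \cite{Ger}. For a charge density of arbitrary size, Imaykin,
Komech and Spohn \cite[Theorem 2.4]{IKS} established \eqref{as} under \eqref{ro},
\eqref{W} and two more hypotheses: the initial state is close to a soliton in a weighted
norm, and
\begin{equation}\label{neutr}
\int x^\gamma\rho(x)\,dx=0,\qquad|\gamma|\le4.
\end{equation}
They raised the question of removing \eqref{neutr}. Their proof follows the scheme of
Buslaev and Perelman \cite{BP}: symplectic projection onto the manifold of solitons,
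modulation equations, and decay of the linearized flow in the transversal directions. The
same scheme is used for a scalar field in \cite{IKV}, and for the two-dimensional
Maxwell--Lorentz system in the recent paper \cite{Kop}. We know of no other proof of the
theorem of \cite{IKS}.

The main obstacle in that scheme is the six-dimensional root space of the linearized
generator at $\lam=0$, a point inside the continuous spectrum. We avoid it by taking the
{\it acceleration} as the only unknown. The acceleration vanishes on every soliton, so the
directions along the manifold of solitons never appear. There are three steps.

\smallskip
I. The acceleration solves a Volterra equation in $\R^3$ with an explicit kernel of finite
memory. The equation is obtained by subtracting the accompanying soliton, as in the small
charge theory \cite{KKS,IKS02,Sp,Ger}, where its integral term is a small perturbation.
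The finite memory of the self-force is classical \cite[Chapter 7]{Sp}. For related
reductions in other particle-field models see \cite{FGS,FG}.

II. The acceleration tends to zero, because the radiated energy is finite. This Tauberian
argument is due to Komech, Spohn and Kunze \cite{KSK,KS}. We give a direct version which
allows $\hat\rho(0)=0$.

III. For large times the equation is therefore close to a convolution equation. The symbol
of the latter is invertible in the whole closed right half-plane, including $\lam=0$, and
so the acceleration decays as fast as the force exerted by the initial radiation. As in
\cite[Section 11]{IKS}, the Wiener condition fixes the sign of an imaginary part. Freezing
and majorants are also taken from \cite{BP,IKS}.

\smallskip
The new point is that in step III positivity replaces the smallness of the charge. The
resulting proof uses neither \eqref{neutr} nor closeness to a soliton, and to our
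knowledge \eqref{as} is new in this generality. For a scalar field with a confining
potential, global attraction was combined with a local analysis to obtain scattering in
\cite{KKoS}. For data near a given soliton even step II can be omitted, see
Remark~\ref{small}.

The theorem is stated in Section 2. Sections 3 and 4 contain steps I and II. In Sections 5
and 6 we deduce the theorem from an estimate for the convolution equation, and Section 7
proves that estimate.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}

\subsection{Existence of Dynamics}

Let $\dot H^1$ be the completion of $C_0^\infty(\R^3,\R^3)$ in the norm $\|\na A\|$. The
group $W^0(t)$ acts on $L^2\oplus\dot H^1$ and preserves the energy norm
$\|F\|_\cF=(\|E\|^2+\|\na A\|^2)^{1/2}$. Let $\cF$ be the closed invariant subspace of
divergence-free pairs. The phase space is $\cE=\cF\oplus\R^3\oplus\R^3$, and it contains
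all the states $S_{a,v}$. The only result about the nonlinear system that we quote is its
well-posedness.

\begin{pro}[\cite{IKM}]\label{ex}
Assume \eqref{ro}. For each $Y^0\in\cE$ the system \eqref{field}--\eqref{part} has exactly
one solution $Y\in C(\R,\cE)$ with $Y(0)=Y^0$, and $\cH(Y(t))$ is constant. In particular,
$|\dot q(t)|\le\ov v$ for some $\ov v<1$ depending only on $\cH(Y^0)$.
\end{pro}

\subsection{The Main Result}

For $Y=(E,A,q,P)\in\cE$ we use the weighted norm of \cite{IKS},
\[
\|Y\|_\beta=\|(1+|x|)^{\beta+1}E\|+\|(1+|x|)^\beta A\|+\|(1+|x|)^\beta\na A\|+|q|+|P|.
\]

\begin{theorem}\label{main}
Assume \eqref{ro} and \eqref{W}, and let $\beta>2$. Let $Y(t)$ be the solution with initial
state
\begin{equation}\label{data}
Y^0=S_{a_0,v_0}+Z_0,\qquad Z_0\in\cE,\qquad d_\beta:=\|Z_0\|_\beta<\infty.
\end{equation}
Then there are $a_\pm,v_\pm\in\R^3$ with $|v_\pm|<1$, and $\Psi_\pm\in\cF$, such that as
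$t\to\pm\infty$
\begin{gather}
\dot q(t)=v_\pm+\cO(|t|^{1-\beta}),\qquad q(t)=v_\pm t+a_\pm+\cO(|t|^{2-\beta}),\label{qq}\\
F(t)=F_{v_\pm}(\cdot-v_\pm t-a_\pm)+W^0(t)\Psi_\pm+r_\pm(t),\qquad
\|r_\pm(t)\|_\cF=\cO(|t|^{2-\beta}).\label{FF}
\end{gather}
\end{theorem}

Theorem 2.4 of \cite{IKS} concerns the case $\beta=4+\delta$, $0<\delta<1/2$, with
$d_\beta\ll1$ and \eqref{neutr}. Its three remainders are $\cO(|t|^{-1-\delta})$,
$\cO(|t|^{-2\delta})$ and $\cO(|t|^{-\delta})$. In that case Theorem~\ref{main} gives
$\cO(|t|^{-3-\delta})$, $\cO(|t|^{-2-\delta})$ and $\cO(|t|^{-2-\delta})$, so it contains
their result.

The substitution $Y(t)\mapsto(E,-A,q,-P)(-t)$ maps solutions to solutions and preserves
\eqref{data}, with $-v_0$ in place of $v_0$. We therefore treat only $t\to+\infty$. From
now on the hypotheses of Theorem~\ref{main} are in force, and $v(t):=\dot q(t)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
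\section{Equation for the Acceleration}

\subsection{Complex Amplitudes}

Write $k=\om n$ with $\om=|k|$ and $n\in S^2$, so that $dk=\om^2d\om\,dn$. By \eqref{ro},
$\hat\rho=\hat\rho(\om)$ is real and continuous, and
\begin{equation}\label{rhoL2}
(\om^{-1}+\om)\hat\rho\in L^2(\R^3).
\end{equation}
For $|u|<1$ let $m_u$ be the Jacobian matrix of $u\mapsto u/\sqrt{1-u^2}$. It is
symmetric, $m_u\ge I$, and $\dot p=m_v\dot v$. We also need a scalar, a vector and a real
matrix which depend on $n$:
\[
\ka_u=1-n\cdot u,\qquad w_u=\Pi_nu/\ka_u,\qquad
\Lam_u\xi=\Pi_n\big(\ka_u\xi+(n\cdot\xi)u\big).
\]
The Jacobian matrix of $u\mapsto w_u$ is $\ka_u^{-2}\Lam_u$. If $\xi\ne0$ is real and
$n\perp\xi$, then $\Lam_u\xi=\ka_u\xi\ne0$. By continuity and compactness there is $c_0>0$
such that
\begin{equation}\label{coer}
\int_{S^2}|\Lam_u\xi|^2dn\ge c_0|\xi|^2,\qquad |u|\le\ov v,
\end{equation}
for all $\xi\in\R^3$, and hence for all $\xi\in\C^3$.

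The {\it amplitude} of a field $F=(E,A)\in\cF$ is $\al=\hat E+i\om\hat A$. Then
$n\cdot\al=0$, and $W^0(t)$ multiplies $\al$ by $e^{-i\om t}$. Since $E$ and $A$ are real,
the substitution $k\mapsto-k$ shows that $\|\al\|=\|F\|_\cF$ and
\[
E_\rho(x)=\Re\int\hat\rho\,e^{ik\cdot x}\al\,dk,\qquad
(\na\wedge A)_\rho(x)=\Re\int\hat\rho\,e^{ik\cdot x}\,n\wedge\al\,dk.
\]
Moreover, $\al+u\wedge(n\wedge\al)=\ka_u\al+(u\cdot\al)n=\Lam_u^T\al$. So the Lorentz force
is
\begin{equation}\label{lor}
[E+u\wedge(\na\wedge A)]_\rho(x)=\Re\int\hat\rho\,e^{ik\cdot x}\Lam_u^T\al\,dk.
\end{equation}
By \eqref{sol}, the amplitude of $F_u(\cdot-a)$ is $e^{-ik\cdot a}\al_u$, where
\begin{equation}\label{alu}
\al_u=i(k\cdot u+\om)\hat A_u=\frac{i\hat\rho}{\om}\,w_u.
\end{equation}
Together with \eqref{rhoL2} this gives
\begin{equation}\label{lip}
\|F_u(\cdot-a)-F_{u'}(\cdot-a')\|_\cF\le C(|a-a'|+|u-u'|),\qquad|u|,|u'|\le\ov v.
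\end{equation}

Now we subtract the accompanying soliton and undo the free evolution. Put
\begin{equation}\label{Psi}
\Psi(t)=W^0(-t)\big[F(t)-F_{v(t)}(\cdot-q(t))\big],\qquad \theta(n,t)=t-n\cdot q(t),
\end{equation}
and let $z(t)$ be the amplitude of $\Psi(t)$. Note that
$\dot\theta=\ka_{v(t)}\in[1-\ov v,2]$.

\begin{lemma}\label{basic}
We have $z\in C^1(\R,L^2)$, $v\in C^2(\R)$, and
\begin{align}
\dot z&=-\frac{i\hat\rho}{\om}\,e^{i\om\theta}\,\ka_v^{-2}\Lam_v\dot v,\label{zdot}\\
m_v\dot v&=\Re\int\hat\rho\,e^{-i\om\theta}\Lam_v^Tz\,dk.\label{vdot}
\end{align}
The functions $\|z(t)\|$, $\dot v(t)$ and $\ddot v(t)$ are bounded on $\R$.
\end{lemma}

\begin{proof}
Let $\al(t)$ be the amplitude of $F(t)$, so that $z=e^{i\om t}\al-e^{i\om\theta}\al_v$.
Differentiating $p=P-A_\rho(q)$ we get
\[
\dot p=[\na(v\cdot A)+E-(v\cdot\na)A]_\rho(q)=[E+v\wedge(\na\wedge A)]_\rho(q).
\]
This is continuous in $t$, so $v\in C^1$. Insert
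$e^{ik\cdot q}\al=e^{-i\om\theta}z+\al_v$ into \eqref{lor}. The term $\al_v$ is purely
imaginary and drops out, which proves \eqref{vdot}.

By \eqref{field}, the derivative of $e^{i\om t}\al$ is $-\hat\rho e^{i\om\theta}\Pi_nv$. By
\eqref{alu}, this equals $i\om\ka_ve^{i\om\theta}\al_v=(\partial_te^{i\om\theta})\al_v$.
Hence $\dot z=-e^{i\om\theta}\partial_t\al_{v(t)}$, which is \eqref{zdot}. All these
derivatives belong to $C(\R,L^2)$ by \eqref{rhoL2}.

Energy conservation bounds $\|z\|$. Then \eqref{vdot} bounds $\dot v$, and \eqref{zdot}
bounds $\|\dot z\|$. Since $\om\hat\rho\in L^2$, the right side of \eqref{vdot} has a
bounded continuous derivative. Therefore so has $\dot v$.
\end{proof}

\subsection{The Memory Equation}

All radial integrals below reduce to the function
\begin{equation}\label{h}
h(\tau)=\Re\int_0^\infty\frac{i\hat\rho^2}{\om}\,e^{-i\om\tau}\om^2d\om
=\int_0^\infty\om\hat\rho(\om)^2\sin\om\tau\,d\om.
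\end{equation}
It is odd, and of class $C^2$ by \eqref{rhoL2}. In polar coordinates,
$(\rho*\rho)(x)=\int\hat\rho^2e^{ik\cdot x}dk=4\pi h(|x|)/|x|$. Hence
\begin{equation}\label{hsupp}
h(\tau)=0\quad\text{for }|\tau|\ge2R.
\end{equation}
We integrate \eqref{zdot} from $0$ to $t$ and substitute the result into \eqref{vdot}. This
gives the {\it memory equation}
\begin{equation}\label{mem}
m_{v(t)}\dot v(t)+\int_0^tK(t,s)\dot v(s)\,ds=f(t),\qquad t\ge0,
\end{equation}
where
\begin{align}
K(t,s)&=\int_{S^2}h\big(\theta(n,t)-\theta(n,s)\big)\,
\ka_{v(s)}^{-2}\,\Lam_{v(t)}^T\Lam_{v(s)}\,dn,\label{K}\\
f(t)&=\Re\int\hat\rho\,e^{-i\om\theta(n,t)}\Lam_{v(t)}^Tz(0)\,dk.\label{f}
\end{align}
By \eqref{hsupp} and $\dot\theta\ge1-\ov v$, the memory is finite:
\begin{equation}\label{tau0}
K(t,s)=0\quad\text{for }\ t-s\ge\tau_0:=2R/(1-\ov v).
\end{equation}

\begin{lemma}\label{force}
The number $C_f:=\sup_{t\ge0}(1+t)^\beta|f(t)|$ is finite.
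\end{lemma}

\begin{proof}
Since $|f(t)|\le C\|z(0)\|$, only large $t$ matter. Let $\Phi$ be the field part of $Z_0$.
Then
\begin{equation}\label{Psi0}
\Psi(0)=F_{v_0}(\cdot-a_0)-F_{v(0)}(\cdot-q(0))+\Phi.
\end{equation}
By \eqref{alu} and \eqref{h}, a soliton field $F_u(\cdot-a)$ contributes to \eqref{f} the
term
\[
\int_{S^2}h\big(\theta(n,t)+n\cdot a\big)\Lam_{v(t)}^Tw_u\,dn,
\]
which vanishes as soon as $(1-\ov v)t\ge2R+|q(0)|+|a|$.

By \eqref{lor}, the contribution of $\Phi$ is the Lorentz force of the free wave
$W^0(t)\Phi$. It involves this wave only in the ball $|x-q(t)|\le R$. Put $c=(1-\ov v)/3$
and $\chi_t(x)=\chi(x/(ct))$, where $\chi$ is smooth, $\chi=0$ for $|x|\le1$ and $\chi=1$
for $|x|\ge2$. The field $(1-\chi_t)\Phi$ is supported in $|x|\le2ct$. By the strong
Huygens principle, $W^0(t)[(1-\chi_t)\Phi]$ vanishes for $|x|<t-2ct=(\ov v+c)t$, and this
region contains our ball when $t$ is large. So for large $t$ we may replace $\Phi$ by
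$\chi_t\Phi$, and
\[
|f(t)|\le C\|W^0(t)[\chi_t\Phi]\|_\cF=C\|\chi_t\Phi\|_\cF\le Cd_\beta\,t^{-\beta}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relaxation of the Acceleration}

\begin{pro}\label{relax}
$\dot v(t)\to0$ as $t\to\infty$.
\end{pro}

\begin{proof}
For each $n$ the map $t\mapsto\theta(n,t)$ is a diffeomorphism of $\R$. Define the
functions $b_n$ and $g_n=b_n'$ on $\R$ by
\[
b_n(\theta(n,t))=w_{v(t)},\qquad g_n(\theta(n,t))=\ka_{v(t)}^{-3}\Lam_{v(t)}\dot v(t).
\]
By Lemma~\ref{basic}, $b_n$, $g_n$ and $g_n'$ are bounded uniformly in $n$. It is enough to
show that $g_n(\theta)\to0$ as $\theta\to\infty$ for almost every $n$. Indeed, then
$\int|\Lam_{v(t)}\dot v(t)|^2dn\to0$ by dominated convergence, and \eqref{coer} applies.

{\it Step i)} Let $g_{n,T}$ equal $g_n$ on $[\theta(n,-T),\theta(n,T)]$ and zero elsewhere.
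Integrating \eqref{zdot} and passing to the variable $\theta$, we obtain
\[
\int_{S^2}\int_0^\infty\hat\rho(\om)^2
\Big|\int e^{i\om\theta}g_{n,T}(\theta)\,d\theta\Big|^2d\om\,dn=\|z(T)-z(-T)\|^2\le C.
\]
The modulus of the inner integral is even in $\om$, since $g_n$ is real. Let $\varphi$ be a
function on $\R$ with $\hat\varphi\in C_0^\infty(\R\setminus\{0\})$. The Wiener condition
gives $|\hat\varphi(\pm\om)|\le C_\varphi|\hat\rho(\om)|$. By Plancherel's theorem,
$\int_{S^2}\int_\R|\varphi*g_{n,T}|^2d\theta\,dn$ is therefore bounded uniformly in $T$. As
$T\to\infty$ we have $\varphi*g_{n,T}\to\varphi*g_n$ pointwise. So Fatou's lemma shows that
$\varphi*g_n\in L^2(\R)$ for almost every $n$. This function is also Lipschitz, and hence
tends to zero at infinity.

{\it Step ii)} Choose $\psi$ with $\int\psi=1$ such that $\hat\psi\in C_0^\infty(\R)$ is
constant near $0$, and put $\psi_\ve(\theta)=\ve^{-1}\psi(\theta/\ve)$. Step i) applies to
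each of the functions $\varphi_j=\psi_{1/j}-\psi_j$, $j=1,2,\dots$. Since
$\psi_j*g_n=\psi_j'*b_n$, we have
\[
\sup|g_n-\varphi_j*g_n|\le\sup|g_n-\psi_{1/j}*g_n|+\sup|\psi_j'*b_n|
\le\frac Cj\big(\sup|g_n'|+\sup|b_n|\big).
\]
Thus, for almost every $n$, the function $g_n$ is a uniform limit of functions which tend
to zero at infinity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decay of the Acceleration}

The estimate behind Theorem~\ref{main} is the following.

\begin{pro}\label{decay}
$|\dot v(t)|\le C(1+t)^{-\beta}$ for $t\ge0$.
\end{pro}

We compare \eqref{mem} with the equation in which the velocity is frozen at a constant
value $u$. The kernel \eqref{K} then becomes $K_u(t-s)$, where
\begin{equation}\label{Ku}
K_u(\tau)=\int_{S^2}h(\ka_u\tau)\,\ka_u^{-2}\Lam_u^T\Lam_u\,dn,\qquad\tau\ge0.
\end{equation}
If $|u|\le\ov v$, it also vanishes for $\tau\ge\tau_0$. The next statement will be proved
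in Section 7.

\begin{pro}\label{frozen}
There are $C,\mu>0$, depending only on $\rho$ and $\ov v$, with the following property. If
$|u|\le\ov v$, $t>0$, $x\in C([0,t],\R^3)$ and
\begin{equation}\label{conv}
m_ux(s)+\int_0^sK_u(s-s')x(s')\,ds'=y(s),\qquad0\le s\le t,
\end{equation}
then
\begin{equation}\label{res}
|x(t)|\le|y(t)|+C\int_0^te^{-\mu(t-s)}|y(s)|\,ds.
\end{equation}
\end{pro}

\begin{proof}[Proof of Proposition~\ref{decay}]
Introduce a majorant for the acceleration and the recent oscillation of the velocity:
\[
N(t)=\max_{0\le s\le t}(1+s)^\beta|\dot v(s)|,\qquad
\eta(t,\tau)=\max\{|v(s)-v(t)|:\ 0\le s\le t,\ \ t-s\le\tau+\tau_0\}.
\]
Then $\eta\le2$, and Proposition~\ref{relax} shows that $\eta(t,\tau)\to0$ as $t\to\infty$
for each fixed $\tau\ge0$.

{\it Step i)} Fix $t>0$ and take $u=v(t)$. Let $0\le s'\le s\le t$ and $s-s'\le\tau_0$. On
$[s',s]$ the velocity differs from $u$ by at most $\eta(t,t-s)$. Hence
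$\theta(n,s)-\theta(n,s')$ differs from $(s-s')\ka_u$ by at most $\tau_0\eta(t,t-s)$. Now
$h$ is Lipschitz, and $m_u$, $\ka_u^{-2}$, $\Lam_u$ are Lipschitz in $u$ for $|u|\le\ov v$.
Therefore
\[
|m_{v(s)}-m_u|+|K(s,s')-K_u(s-s')|\le C\eta(t,t-s).
\]
For $s-s'\ge\tau_0$ both kernels vanish. So by \eqref{mem} and Lemma~\ref{force}, the
function $x=\dot v$ satisfies \eqref{conv} with
\[
(1+s)^\beta|y(s)|\le C_f+C\eta(t,t-s)N(t),\qquad0\le s\le t.
\]

{\it Step ii)} We apply \eqref{res} and use $1+t\le(1+s)(1+t-s)$. This yields
\begin{equation}\label{key}
(1+t)^\beta|\dot v(t)|\le CC_f+\ve(t)N(t),\qquad
\ve(t):=C\eta(t,0)+C\int_0^\infty e^{-\mu\tau}(1+\tau)^\beta\eta(t,\tau)\,d\tau,
\end{equation}
with $C=C(\rho,\ov v,\beta)$. By dominated convergence, $\ve(t)\to0$. Choose $t_0>0$ such
that $\ve(t)\le1/2$ for $t\ge t_0$. Then $N(t)\le N(t_0)+CC_f+N(t)/2$ for all $t\ge t_0$.
Since $N(t)$ is finite, it is bounded.
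\end{proof}

\begin{remark}\label{small}
Near a given soliton $S_{a_0,v_0}$ one can do without Section 4, and the constant in
Proposition~\ref{decay} is $\cO(d_\beta)$. Indeed, for $d_\beta\le1$ the number $\ov v$ can
be chosen independently of $Z_0$. Also $|q(0)-a_0|+|v(0)-v_0|\le Cd_\beta$, because
$Y\mapsto P-A_\rho(q)$ is Lipschitz on bounded subsets of $\cE$. So $\|z(0)\|\le Cd_\beta$
by \eqref{Psi0} and \eqref{lip}, and the proof of Lemma~\ref{force} gives
$C_f\le Cd_\beta$. Further, $\eta(t,\tau)\le\int_0^t|\dot v|\,ds\le N(t)$. Thus \eqref{key}
implies $N\le Cd_\beta+CN^2$. Since $N$ is continuous and $N(0)\le C_f$, we get
$N(t)\le2Cd_\beta$ for all $t\ge0$ when $d_\beta$ is small.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soliton Asymptotics}

We now deduce Theorem~\ref{main} from Proposition~\ref{decay}.

\medskip\noindent
{\bf The particle.} Since $\dot v$ is integrable, $v(t)$ has a limit $v_+$. We have
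$|v_+|\le\ov v$ and $v(t)-v_+=\cO(t^{1-\beta})$. As $\beta>2$, this difference is
integrable too, and \eqref{qq} holds with $a_+=q(0)+\int_0^\infty(v(s)-v_+)\,ds$.

\medskip\noindent
{\bf The fields.} By \eqref{zdot} and \eqref{rhoL2},
$\|\dot\Psi(t)\|_\cF=\|\dot z(t)\|\le C|\dot v(t)|$. Hence $\Psi(t)$ converges in $\cF$ to
some $\Psi_+$, and $\|\Psi(t)-\Psi_+\|_\cF=\cO(t^{1-\beta})$. By \eqref{Psi}, the remainder
in \eqref{FF} is
\[
r_+(t)=W^0(t)[\Psi(t)-\Psi_+]+\big[F_{v(t)}(\cdot-q(t))-F_{v_+}(\cdot-v_+t-a_+)\big].
\]
In the energy norm the first term is $\cO(t^{1-\beta})$. The second is $\cO(t^{2-\beta})$
by \eqref{lip} and \eqref{qq}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solving the Frozen Equation}

It remains to prove Proposition~\ref{frozen}. Write
$\tilde g(\lam)=\int_0^\infty e^{-\lam\tau}g(\tau)\,d\tau$ for the Laplace transform. By
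\eqref{Ku}, the symbol of \eqref{conv} is the $3\times3$ matrix
\begin{equation}\label{M}
M_u(\lam)=m_u+\tilde K_u(\lam)
=m_u+\int_{S^2}\tilde h(\lam/\ka_u)\,\ka_u^{-3}\Lam_u^T\Lam_u\,dn.
\end{equation}
By \eqref{hsupp}, it is entire in $\lam$ and jointly continuous in $(u,\lam)$.

\begin{lemma}\label{inv}
The matrix $M_u(\lam)$ is invertible for $\Re\lam\ge0$ and $|u|\le\ov v$.
\end{lemma}

\begin{proof}
Take the Laplace transform of \eqref{h}, and also invert the sine transform there. We find
\[
\tilde h(\lam)=\int_0^\infty\frac{\om^2\hat\rho(\om)^2}{\om^2+\lam^2}\,d\om
\quad(\Re\lam>0),\qquad
\Im\tilde h(i\nu)=-\frac\pi2\,\nu\,\hat\rho(|\nu|)^2\quad(\nu\in\R).
\]
Hence $\tilde h(\lam)\ge0$ for $\lam>0$, and by continuity for $\lam=0$. If $\Re\lam\ge0$
and $\Im\lam\ne0$, then $\Im\lam\cdot\Im\tilde h(\lam)<0$. On the imaginary axis this is
exactly the Wiener condition. Now let $\xi\in\C^3\setminus\{0\}$ and consider
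\[
\ov\xi\cdot M_u(\lam)\xi
=\ov\xi\cdot m_u\xi+\int_{S^2}\tilde h(\lam/\ka_u)\,\ka_u^{-3}|\Lam_u\xi|^2dn.
\]
For real $\lam\ge0$ this number is at least $|\xi|^2$. For all other $\lam$ with
$\Re\lam\ge0$ its imaginary part is nonzero by \eqref{coer}. In both cases
$M_u(\lam)\xi\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{frozen}]
We construct the resolvent kernel, as in the classical Paley--Wiener theory of Volterra
equations \cite[Chapter 2]{GLS}. The kernel $K_u$ is of class $C^2$, and it vanishes at
$\tau=0$ and for $\tau\ge\tau_0$. Two integrations by parts give
\[
|\tilde K_u(\lam)|\le C(1+|\lam|)^{-2},\qquad\Re\lam\ge-1,\quad|u|\le\ov v.
\]
Since $m_u\ge I$, the pairs $(u,\lam)$ in this region with $\det M_u(\lam)=0$ form a
compact set. By Lemma~\ref{inv}, $\Re\lam<0$ on this set. So for some $\mu\in(0,1)$ the
inverse $M_u^{-1}(\lam)$ is analytic and bounded in $\Re\lam\ge-\mu$, uniformly in $u$. In
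that half-plane
\[
M_u^{-1}(\lam)-m_u^{-1}=-M_u^{-1}(\lam)\tilde K_u(\lam)m_u^{-1}=\cO\big((1+|\lam|)^{-2}\big).
\]
By Cauchy's theorem, the integral
\[
G_u(\tau)=\frac1{2\pi i}\int_{\Re\lam=\sigma}e^{\lam\tau}\big(M_u^{-1}(\lam)-m_u^{-1}\big)d\lam
\]
does not depend on $\sigma\ge-\mu$, and it is bounded by $Ce^{\sigma\tau}$. Letting
$\sigma\to+\infty$ we get $G_u(\tau)=0$ for $\tau<0$. Taking $\sigma=-\mu$ we get
$|G_u(\tau)|\le Ce^{-\mu\tau}$. Taking $\sigma=0$ we get, by Fourier inversion,
$m_u^{-1}+\tilde G_u=M_u^{-1}$ on the imaginary axis.

Extend $x$ by zero outside $[0,t]$, and define $y(s)$ for all $s\ge0$ by \eqref{conv}. Then
$y$ has compact support and $\tilde y=M_u\tilde x$. Hence $x=m_u^{-1}y+G_u*y$ almost
everywhere. Both sides are continuous on $[0,t]$, so they agree at $t$, and \eqref{res}
follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
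\end{document}
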